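# A short proof that rainbow common graphs are forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that if a graph $H$ contains a cycle and $r\ge e(H)$, then the uniformly random $r$-coloring of the edges of $K_n$ does not asymptotically maximize the number of rainbow copies of $H$. We give a self-contained half-page proof. The idea is to bias exactly $g$ of the colors, where $g$ is the girth of $H$. Then no rainbow coloring of $H$ becomes less likely, and some become more likely, so there is nothing to estimate.

## 1. Introduction

Graphs are finite and simple. Write $[r]=\{1,\dots,r\}$ and $(r)_m=r(r-1)\cdots(r-m+1)$. A copy of $H$ in an edge-colored $K_n$ is *rainbow* if its edges have distinct colors.

Suppose that $H$ has $m$ edges and $r\ge m$. If the edges of $K_n$ receive independent uniform colors from $[r]$, then each copy of $H$ is rainbow with probability
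$$p=\frac{(r)_m}{r^m}.$$
The graph $H$ is *$r$-rainbow common* if the maximum proportion of rainbow copies, over all $r$-colorings of $E(K_n)$, tends to $p$ as $n\to\infty$. Otherwise it is *$r$-rainbow uncommon*.

**Theorem 1** (Sun [6]). *Let $H$ be a graph with $m$ edges that contains a cycle, and let $r\ge m$. There is $\delta>0$ such that, for every $n\ge |V(H)|$, some $r$-coloring of $E(K_n)$ makes a proportion at least $p+\delta$ of the copies of $H$ rainbow. In particular, $H$ is $r$-rainbow uncommon for every $r\ge m$.*

**Previous results.** Erdős and Hajnal [4] showed that $K_3$ is $3$-rainbow uncommon. Balogh et al. [1] showed that the optimal proportion in that case tends to $2/5$. De Silva et al. [3] proved that $K_t$ is $\binom t2$-rainbow uncommon for $t\ge4$, and conjectured that the cycle $C_s$ is $s$-rainbow uncommon.

Sun [6] proved Theorem 1, and hence that conjecture, by a graphon perturbation argument. To my knowledge, this is the only previous proof of the full theorem. Bates et al. [2] later gave explicit iterated blow-up constructions for $K_t$. These cover all $r\ge\binom t2$ when $t\in\{3,4,5\}$, and all sufficiently large $r$ when $t\ge 6$.

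**What is new.** We give a simpler proof of Theorem 1. Sun biases all $r$ colors by a small amount. In general this makes some rainbow colorings of $H$ more likely and others less likely, and the main work is to show that the gains exceed the losses.

We bias exactly as many colors as the girth of $H$. With this choice there are no losses and no higher-order terms. The proof therefore needs no small parameter, no enumeration of colorings, no binomial inequality and no separate case for girth three. It also gives an explicit value of $\delta$ (Corollary 2).

We keep two ideas from [6]: the bias depends on a bipartition of the vertices, and subgraphs with a leaf cancel, which singles out the shortest cycles. Expansions of this kind go back to work on the local Sidorenko property, such as that of Lovász [5]. No result from these papers is assumed below.

## 2. Proof of Theorem 1

Let $g$ be the length of a shortest cycle of $H$, so $3\le g\le m\le r$. Put
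$$(a_1,\dots,a_r)=\Big(-\tfrac12,\ -\tfrac12,\ \underbrace{\tfrac1{g-2},\dots,\tfrac1{g-2}}_{g-2},\ \underbrace{0,\dots,0}_{r-g}\Big).$$
These numbers lie in $[-1,1]$ and sum to $0$, and $A:=a_1a_2\cdots a_g$ is positive.

Give each vertex $v$ of $K_n$ an independent uniform sign $x_v\in\{-1,1\}$. Given the signs, color the edges independently, giving $uv$ the color $i$ with probability $(1+a_ix_ux_v)/r$. These probabilities are nonnegative and sum to $1$.

Fix a copy of $H$ and an injection $h:E(H)\to[r]$. Let $F$ be the set of edges $e$ with $h(e)\le g$. Since $h$ is injective, $|F|\le g$. Since $a_i=0$ for $i>g$, the probability that the copy is colored according to $h$ is $r^{-m}$ times
$$\mathbb E\prod_{uv\in F}\big(1+a_{h(uv)}x_ux_v\big)=\sum_{S\subseteq F}\ \mathbb E\prod_{uv\in S}a_{h(uv)}x_ux_v .$$
The terms on the right are as follows.

- The empty set contributes $1$.
- A nonempty forest $S$ contributes $0$. Indeed, it has a leaf, whose sign occurs exactly once in the product, has mean $0$, and is independent of the other signs.
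- If $S$ contains a cycle, then $|F|\le g$ forces $S=F$ to be a cycle of length $g$, carrying the colors $1,\dots,g$. Each sign in the product occurs twice, so $S$ contributes $A$.

Thus
$$\mathbb P(\text{the copy is colored according to }h)=\begin{cases}(1+A)\,r^{-m}&\text{if $F$ is a cycle},\\ r^{-m}&\text{otherwise.}\end{cases}\tag{1}$$

The first case occurs for at least one $h$: put the colors $1,\dots,g$ on a shortest cycle and $g+1,\dots,m$ on the other edges. Summing (1) over the $(r)_m$ injections shows that each copy of $H$ is rainbow with probability at least $p+Ar^{-m}$. By linearity of expectation, some coloring makes at least this proportion of the copies rainbow. Take $\delta=Ar^{-m}$, which does not depend on $n$. $\qquad\blacksquare$

## 3. Remarks

The proof is complete, and nothing in this section is needed for it.

### The exact gain

Because (1) is an identity, it determines the expected proportion of rainbow copies exactly.

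**Corollary 2.** *Suppose that $H$ has $m\le r$ edges, girth $g$, and exactly $c$ cycles of length $g$. For every $n\ge|V(H)|$, the expected proportion of rainbow copies of $H$ in the coloring of Section 2 is*
$$\frac{(r)_m}{r^m}\left(1+\frac{c}{4\,(g-2)^{g-2}\binom rg}\right).$$
*In particular, some $r$-coloring of $E(K_n)$ achieves at least this proportion.*

*Proof.* A uniformly random injection $h$ gives a fixed $g$-cycle the color set $[g]$ with probability $1/\binom rg$. These events are disjoint for different cycles. So the first case of (1) holds for a proportion $c/\binom rg$ of the injections. Now sum (1) and use $A=\frac14(g-2)^{-(g-2)}$. $\qquad\blacksquare$

For $H=K_3$ and $r=3$, the formula gives $\frac29\cdot\frac54=\frac5{18}$, which is easy to check directly. The color distribution is $(\frac16,\frac16,\frac23)$ on edges whose ends have equal signs, and $(\frac12,\frac12,0)$ on the other edges. A triangle is therefore rainbow with probability $\frac19$ if its three signs agree, and $\frac13$ otherwise. The total is $\frac14\cdot\frac19+\frac34\cdot\frac13=\frac5{18}$.

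### Comparison with the earlier proof

Statement numbers refer to the arXiv version of [6]. After a reduction to graphons, that proof uses the bias $\varepsilon/k$ on $k$ colors and $-\varepsilon/(r-k)$ on the other $r-k$ colors. Once the subgraphs with a leaf have been discarded, three steps remain.

1. The injections $E(H)\to[r]$ are counted according to how many of the first $k$ colors they place on a shortest cycle (Claim 3.4). This expresses the coefficient of $\varepsilon^g$ in terms of the alternating sum
$$\sum_{i=0}^g(-1)^i\binom ki\binom{r-k}{g-i}k^{g-i}(r-k)^i .$$
2. The sign of this sum is determined by a calculation, with $k=2$ when $g\ge4$ and $k=r-1$ when $g=3$ (Lemma 3.3).
3. The parameter $\varepsilon$ is chosen small enough to control all subgraphs with more than $g$ edges.

The first two steps deal with real cancellation. If $r>g$ and the $r$ biases are nonzero with sum $0$, then products of $g$ of them take both signs, since exchanging a positive factor for a negative one changes the sign.

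Biasing exactly $g$ colors removes all three steps. Only one set of $g$ colors has a nonzero product of biases, and that product is positive because it has exactly two negative factors. Every larger set of colors has product zero.
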